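\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\dist{\operatorname{dist}}

\begin{document}

\title[Higher-order rearrangement inequalities]
{Higher-order rearrangement inequalities\\ for arbitrary isoperimetric profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cianchi, Pick and Slav\'ikov\'a reduced Sobolev embeddings of any order to one-dimensional inequalities, starting from a lower bound for the isoperimetric profile which is non-decreasing and at least linear at zero. Both assumptions are removed here, and the reduction is derived from a pointwise rearrangement inequality whose constants are absolute. In particular, they do not depend on the order of differentiation. For $L^\infty$ and weak-type targets the reduction holds with the best possible constant $1$, whereas for general targets this is shown to fail already at the second order. As an application, sharp embeddings are obtained on Euclidean domains where the iteration of first-order embeddings yields no gain of integrability.
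\end{abstract}

\maketitle

\section{Introduction}

Since the work of Maz'ya and of Federer and Fleming (see \cite{Ma}), isoperimetric inequalities have been a principal source of first-order Sobolev inequalities. Rearranging a function turns an inequality on a domain into one on an interval. This passage needs no structural assumption on the isoperimetric profile, and it costs nothing in the constant. The latter fact lies behind sharp results such as those of Moser \cite{Mo} and Talenti \cite{Ta}. Versions for rearrangement-invariant norms can be found in \cite{EKP,MM}.

Rearrangement destroys derivatives beyond the first, and higher-order reductions came much later. Euclidean results are due to Cianchi \cite{Ci} for the second order, and to Kerman and Pick \cite{KP} for higher orders on Lipschitz domains. For a general domain and measure, the reduction principle was established by Cianchi, Pick and Slav\'ikov\'a \cite{CPS}, who showed that optimal first-order embeddings can be iterated without enlarging the target space. Their work has been carried on in the study of compactness \cite{Sl}, of embeddings on the whole of $\R^n$ \cite{ACPS,Mi}, of Frostman measures \cite{CPS2}, of the underlying kernel operators \cite{Pe}, and of the explicit form of optimal spaces \cite{Ku}. To our knowledge, the principle for general domains has remained as stated in \cite{CPS}: it uses only a non-decreasing minorant of the profile, and its constant depends on the order.

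This paper shows that the higher-order reduction is as general as the first-order one, and almost as precise. It holds for an arbitrary profile and loses at most an absolute factor. We also settle the natural question whether this factor can be $1$. The answer is affirmative for weak-type targets, and negative in general.

Our proof does not iterate embeddings. We apply the isoperimetric inequality to nested sets which are built from all the derivatives of the function at once.

\section{An overview}\label{S:over}

Let $\Omega\subset\R^n$, $n\ge1$, be open, and let $d\nu=\omega\,dx$ be a finite measure on $\Omega$, whose density is Borel and positive a.e. The perimeter of a measurable set $E$, with essential boundary $\partial^ME$, is
\[
P_\nu(E)=\int_{\Omega\cap\partial^ME}\omega\,d\mathcal H^{n-1}.
\]
We fix $a\in(0,\nu(\Omega))$ and a Borel function $I:(0,a]\to(0,\infty)$ such that
\begin{equation}\label{iso}
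P_\nu(E)\ge I(\nu(E))\qquad\text{whenever }0<\nu(E)\le a.
\end{equation}
Given $m\in\N$, set
\[
\tau(t,s)=\int_t^s\frac{dr}{I(r)},\qquad
K_t(s)=\frac{\tau(t,s)^{m-1}}{(m-1)!\,I(s)}\,\chi_{(t,a]}(s),\qquad
H^m_Ih(t)=\int_0^aK_t(s)h(s)\,ds .
\]
Up to normalizations, \cite[Theorem 5.1]{CPS} states that, if
\begin{equation}\label{old}
I\text{ is non-decreasing}\qquad\text{and}\qquad\inf_{s}\frac{I(s)}s>0,
\end{equation}
then the boundedness of $H_I^m$ between rearrangement-invariant spaces $X$ and $Y$ implies the Sobolev embedding $V^mX(\Omega,\nu)\to Y(\Omega,\nu)$.

The method of iteration has two inherent limits. The first concerns the profile. If a domain has narrow passages, the least perimeter of a set of measure $s$ may be small only for exceptional values of $s$, and a non-decreasing minorant forgets all the others. In Section \ref{S:eucl} we exhibit a planar domain on which the optimal target for $V^1L^1$ is $L^1$, so that iteration never leaves $L^1$. Nevertheless, \eqref{iso} with an oscillating $I$ yields $V^2L^1\to L^2$ and $V^3L^1\to L^\infty$.

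The second concerns the constant. Take $I=1$ and $a=\frac12$. If $g(s)=\sin\pi s$ on $(0,\frac12)$, then $H^1_Ig$ is equimeasurable with $g/\pi$. Hence, for any rearrangement-invariant spaces $L^\infty=X_0,X_1,\dots,X_m=L^\infty$,
\[
\prod_{j=1}^m\|H_I^1\|_{X_{j-1}\to X_j}\ge\pi^{-m},\qquad\text{whereas}\qquad\|H^m_I\|_{L^\infty\to L^\infty}=\frac{2^{-m}}{m!}.
\]
Thus composing first-order reductions can lose a factor $m!\,(2/\pi)^m$, however the intermediate spaces are chosen.

We prove, without \eqref{old}, that a function $u$ vanishing outside a set of measure $a$ obeys
\[
u^*\le75\,H^m_Ih
\]
for some $h$ whose norm does not exceed that of $|\nabla^mu|$ in any rearrangement-invariant space.

The argument has two steps. First we estimate $u^*(t)$ for a fixed $t$. We keep the polynomial $r\mapsto\sum_{j<m}|\nabla^ju(x)|\,r^j/j!$ below a function of the form $A+Be^{\lambda r}$ for $x$ outside a shrinking set. For fixed $\lambda$, this leads to a first-order inequality $|\nabla U|\le\lambda U+g$, and convexity allows $\lambda$ to be increased at no cost. This step is exact, but the sets depend on $t$. In the second step we make different values of $t$ draw on essentially different levels of $|\nabla^{m-1}u|$, so that their estimates can be added.

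Some ingredients are classical. The treatment of $|\nabla U|\le\lambda U+g$ follows the symmetrization of Hamilton--Jacobi equations by Giarrusso and Nunziante \cite{GN} and the pseudo-rearrangements of Alvino and Trombetti \cite{AT}. The second step is in the spirit of Maz'ya's truncation method \cite{Ma}, and uses the total positivity of the kernel in the sense of \cite{Ka}.

\section{Spaces of measurable functions and of Sobolev type}

We refer to \cite{BS} for the facts on rearrangements recalled here. The decreasing rearrangement
\[
u^*(t)=\inf\{y\ge0:\nu(\{|u|>y\})\le t\}
\]
is right-continuous, and $u^*(t)>y$ if and only if $\nu(\{|u|>y\})>t$. Functions on $(0,a)$ are extended by zero, and rearranged with respect to the Lebesgue measure. We write $h\prec f$ if $\int_0^sh^*\le\int_0^sf^*$ for all $s>0$.

The letters $X$ and $Y$ stand for rearrangement-invariant Banach function spaces on $(0,\nu(\Omega))$, and $X'$ for the associate space of $X$. For a function $u$ on $\Omega$ we put $\|u\|_X=\|u^*\|_X$. One has $L^\infty\subset X\subset L^1$, and $h\prec f$ implies $\|h\|_X\le\|f\|_X$. Moreover, for measurable $\psi\ge0$ on $(0,a)$,
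\begin{equation}\label{res}
\sup\Big\{\int_0^a\psi h\,ds:\ 0\le h\prec f\Big\}=\int_0^a\psi^*f^*\,ds.
\end{equation}

We call a measurable map $\sigma:D\to(0,a]$, with $D\subset\Omega$, \emph{admissible} if $\nu(\{\sigma\in B\})\le|B|$ for every Borel set $B$. If $g\ge0$ is Borel and $f\ge0$, then $(g\circ\sigma)^*\le g^*$, and therefore
\begin{equation}\label{adm}
\int_Dg(\sigma)\,d\nu\le\int_0^ag\,ds,\qquad\int_Dg(\sigma)f\,d\nu\le\int_0^ag^*f^*\,ds .
\end{equation}

By $|\nabla^ju|$ we mean the norm of the $j$-th derivative as a $j$-linear form on $\R^n$. All our results remain true for the larger Hilbert--Schmidt norm. If $u\in W^{m,1}_{\rm loc}(\Omega)$ and $j<m$, then $|\nabla^ju|\in W^{1,1}_{\rm loc}(\Omega)$ and
\begin{equation}\label{kato}
\big|\nabla|\nabla^ju|\big|\le|\nabla^{j+1}u|\qquad\text{a.e.}
\end{equation}
As in \cite{CPS}, $V^mX(\Omega,\nu)$ consists of those $u\in W^{m,1}_{\rm loc}(\Omega)$ for which $\|\nabla^mu\|_X<\infty$. We write $V^mX\to Y$ if all such $u$ belong to $Y$ and
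\[
\|u\|_Y\le C\Big(\|\nabla^mu\|_X+\sum_{j<m}\|\nabla^ju\|_{L^1}\Big).
\]

\section{Main results}\label{S:main}

The lower-order derivatives enter our estimates through any numbers $b_0,\dots,b_{m-1}\ge0$ such that
\begin{equation}\label{data}
\nu\Big(\bigcup_{j<m}\{|\nabla^ju|>b_j\}\Big)\le a .
\end{equation}
With them we associate the function
\[
\Pi(t)=\sum_{j<m}b_j\frac{\tau(t,a)^j}{j!}.
\]
The choice $b_j=|\nabla^ju|^*(a/m)$ is always possible. If $\nu(\{u\ne0\})\le a$, we may take all $b_j=0$, since the derivatives of $u$ vanish a.e.\ on $\{u=0\}$. In the pointwise statements we suppose that the kernel is finite, that is,
\begin{equation}\label{fin}
\tau(t,a)<\infty\qquad\text{for }0<t<a.
\end{equation}

\begin{thm}\label{T:rearr}{\bf [Rearrangement inequality of any order]}
Assume \eqref{iso} and \eqref{fin}. Let $m\in\N$, and let $u\in V^mL^1(\Omega,\nu)$ satisfy \eqref{data}. Then there is a nonnegative function $h\prec|\nabla^mu|$ such that
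\begin{equation}\label{E:rearr}
u^*(t)\le2\,\Pi(t)+75\,H^m_Ih(t)\qquad\text{for every }t\in(0,a).
\end{equation}
\end{thm}

\begin{thm}\label{T:red}{\bf [Reduction principle for an arbitrary profile]}
Assume \eqref{iso}, let $m\in\N$, and suppose that
\begin{equation}\label{1d}
\|H^m_Ih\|_Y\le C_1\|h\|_X\qquad\text{for every }h\ge0 .
\end{equation}
Then every $u\in V^mX(\Omega,\nu)$ satisfies
\begin{equation}\label{E:red}
\|u\|_Y\le75\,C_1\|\nabla^mu\|_X+C\sum_{j<m}|\nabla^ju|^*(a/m),
\end{equation}
where $C$ depends only on $I$, $a$, $m$ and $Y$. In particular, $V^mX\to Y$. If $\nu(\{u\ne0\})\le a$, then
\begin{equation}\label{E:red0}
\|u\|_Y\le75\,C_1\|\nabla^mu\|_X .
\end{equation}
\end{thm}

\begin{remark}
Theorem \ref{T:red} contains \cite[Theorem 5.1]{CPS}. There, $\nu(\Omega)=1$, and \eqref{iso} is assumed for $a=\frac12$ and $I(s)=cJ(cs)$, where $J$ fulfils \eqref{old} and one may suppose $c\le1$. The one-dimensional hypothesis on $J$ implies \eqref{1d} by a change of variables, since dilations are bounded on $X$ and $Y$. In that setting, the Poincar\'e inequality for functions whose derivatives of order less than $m$ have mean zero is equivalent to the embedding, by \cite[Proposition 4.4]{CPS}. We do not claim an absolute constant for that normalization.
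\end{remark}

\begin{remark}
Since \eqref{E:rearr} is pointwise, under \eqref{fin} inequality \eqref{E:red0} holds with $\|u\|_Y$ replaced by any monotone, positively homogeneous functional of $u^*$. Quasi-normed targets are thus included.
\end{remark}

At a single point, the constants in \eqref{E:rearr} can be removed.

\begin{thm}\label{T:exact}{\bf [Exact weak-type reduction]}
Under the assumptions of Theorem \ref{T:rearr},
\begin{equation}\label{E:exact}
u^*(t)\le\Pi(t)+\int_0^aK_t^*(s)\,|\nabla^mu|^*(s)\,ds\qquad\text{for every }t\in(0,a).
\end{equation}
In particular, if $\nu(\{u\ne0\})\le a$, then
\begin{equation}\label{E:exact0}
u^*(t)\le\|K_t\|_{X'}\|\nabla^mu\|_X\qquad\text{for every }t\in[0,a).
\end{equation}
\end{thm}

The number $\|K_t\|_{X'}$ is the norm of the functional $h\mapsto H_I^mh(t)$ on $X$. Hence \eqref{E:red0} holds with $1$ in place of $75$ for $Y=L^\infty$, and for every target functional of the form $\sup_t\varphi(t)u^*(t)$ with $\varphi\ge0$. No smaller constant is possible, as the standard one-dimensional models show.

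\begin{prop}\label{P:model}{\bf [Model spaces]}
Let $a\le\frac12$ and let $I$ be non-decreasing. There is a probability space $(\Omega,\nu)$ fulfilling \eqref{iso} such that, for all $m$, $X$ and $Y$, the constant in \eqref{E:exact0} is the best possible, and the best constant in \eqref{E:red0} is at least $\|H^m_I\|_{X\to Y}$. If $I$ is the Gaussian isoperimetric function, one can take the Gauss space of any dimension.
\end{prop}

In view of Theorem \ref{T:exact} and of the case $m=1$, one might expect \eqref{E:red0} to hold with constant $1$ for all targets. It does not, even under \eqref{old}.

\begin{thm}\label{T:counter}{\bf [Failure of the exact reduction]}
There exist a bounded weighted domain $(\Omega,\nu)$ in $\R^2$, a number $a$, a function $I$ fulfilling \eqref{iso} and \eqref{old}, spaces $X$ and $Y$, and a function $u\in V^2X(\Omega,\nu)$ with $\nu(\{u\ne0\})\le a$, such that
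\[
\|u\|_Y>\|H^2_I\|_{X\to Y}\,\|\nabla^2u\|_X .
\]
\end{thm}

The least absolute constant that can replace $75$ in \eqref{E:red0} therefore lies in $(1,75]$. We do not know its value.

\section{Euclidean domains with narrow doors}\label{S:eucl}

The following variant of the classical rooms-and-passages domains shows what is gained by dropping \eqref{old}. Let $n\ge2$, $n'=\frac n{n-1}$ and $\beta>\frac1{n'}$. On the top face of $Q_0=(0,1)^{n-1}\times(-1,0)$ place open cubes $Q_j$, $j\ge1$, with disjoint closures and volumes $s_j=4^{-jn}$. Let $W_j$ be the open $(n-1)$-dimensional cube of area $s_j^\beta$ obtained by shrinking the base of $Q_j$ about its center. We equip
\[
\Omega_\beta=Q_0\cup\bigcup_{j\ge1}(Q_j\cup W_j)
\]
with the Lebesgue measure, and set $\Sigma=\{\sum_{j\in\mathcal J}s_j:\mathcal J\subset\N\}$.

\begin{thm}\label{T:rooms}{\bf [Embeddings from an oscillating profile]}
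The domain $\Omega_\beta$ fulfils \eqref{iso} with $a=\frac12$ and
\[
I(s)=c\,\big(s^\beta+\dist(s,\Sigma)^{1/n'}\big)
\]
for some $c>0$. Let $m\in\N$ and $1\le q\le\infty$. The following are equivalent:

\textup{(i)} $H^m_I$ is bounded from $L^1$ into $L^q$;

\textup{(ii)} $\|u\|_{L^q}\le C\|\nabla^mu\|_{L^1}$ for all $u\in V^mL^1(\Omega_\beta)$ with $|\{u\ne0\}|\le\frac12$;

\textup{(iii)} $\frac1q\ge\beta-\frac{m-1}n$.
\end{thm}

Testing \eqref{iso} with $E=Q_j$ shows that every non-decreasing $I$ allowed on $\Omega_\beta$ is $O(s^\beta)$ near zero. Thus \eqref{old} cannot hold if $\beta>1$. If $\beta=1$, then \eqref{1d} for such an $I$, with $X=L^1$ and $h=\chi_{(s,2s)}$, forces $\|\chi_{(0,s)}\|_Y\le Cs$, and hence $Y=L^1$. The test functions in the proof of Theorem \ref{T:rooms} show in the same way that $V^1L^1(\Omega_1)\to Y$ only if $Y=L^1$. By contrast, Theorems \ref{T:red} and \ref{T:rooms} give
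\[
V^2L^1(\Omega_1)\to L^{n'}(\Omega_1),\qquad V^{n+1}L^1(\Omega_1)\to L^\infty(\Omega_1).
\]

\section{Level sets of Taylor polynomials}\label{S:level}

Conditions \eqref{iso} and \eqref{fin} are in force throughout this section. We begin with the first-order tool.

\begin{lemma}\label{L:first}
Let $0\le U\in W^{1,1}_{\rm loc}(\Omega)$ and $\mu(y)=\nu(\{U>y\})$. Let $0<s'<s''\le a$ and $0\le y_0\le y_1<\infty$, and suppose that $s'<\mu(y)\le s''$ for $y_0<y<y_1$. Let $D$ be obtained from $\{y_0<U<y_1\}$ by removing the sets $\{U=y\}$ of positive measure. Then $\sigma=\mu(U):D\to(s',s'']$ is admissible. If $\lambda\ge0$, $g\ge0$ and $|\nabla U|\le\lambda U+g$ a.e.\ in $D$, then
\[
y_1\le e^{\lambda\tau(s',s'')}\Big(y_0+\int_D\frac g{I(\sigma)}\,d\nu\Big).
\]
\end{lemma}

\begin{proof}
The functions $U$ and $U^*$ have the same distribution, and $\mu(U^*(s))=s$ whenever $\nu(\{U=U^*(s)\})=0$. Hence $\sigma$ is admissible. Since $\nabla U=0$ a.e.\ on the countably many removed sets, \eqref{iso} and the coarea formula give, for $y\in[y_0,y_1]$,
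\[
y-y_0\le\int_{y_0}^y\frac{P_\nu(\{U>\xi\})}{I(\mu(\xi))}\,d\xi
=\int_{D\cap\{U<y\}}\frac{|\nabla U|}{I(\sigma)}\,d\nu
\le\int_D\frac g{I(\sigma)}\,d\nu+\lambda\int_{y_0}^y\xi\,dN(\xi).
\]
Here $N$ is the image under $U$ of the measure $\chi_D\,d\nu/I(\sigma)$. It has no atoms, and its mass is at most $\tau(s',s'')$ by \eqref{adm}. Gronwall's lemma completes the proof.
\end{proof}

For the rest of this section, let $m\ge2$, and let $u\in W^{m,1}_{\rm loc}(\Omega)$ satisfy \eqref{data}. We write
\[
k=m-1,\qquad v=|\nabla^ku|,\qquad f=|\nabla^mu|,\qquad w(r)=\frac{r^k}{k!}.
\]
Let $w_t(s)=w(\tau(t,s))$ for $s>t$, and $w_t(s)=0$ otherwise, so that $K_t=w_t/I$. For $c,r\ge0$ define
\[
Z^c(x,r)=\sum_{j<k}|\nabla^ju(x)|\frac{r^j}{j!}+\max\{v(x),c\}\,w(r).
\]
We shall use the elementary inequalities
\begin{equation}\label{elem}
r^j\le\bar r^{\,j}e^{j(r-\bar r)/\bar r}\quad(r\ge0,\ \bar r>0),\qquad
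e^{\theta\xi}\le1-\theta+\theta e^\xi\quad(\xi\in\R,\ 0\le\theta\le1).
\end{equation}

\begin{lemma}\label{L:env}
Let $A,c\ge0$, $\bar r>0$ and $\lambda=k/\bar r$. The function
\[
U(x)=\sup_{r\ge0}e^{-\lambda(r-\bar r)}\big(Z^c(x,r)-A\big)
\]
is nonnegative, belongs to $W^{1,1}_{\rm loc}(\Omega)$, and satisfies
\[
|\nabla U|\le\lambda U+w(\bar r)f\chi_{\{v>c\}}\qquad\text{a.e.\ in }\{U>0\}.
\]
\end{lemma}

\begin{proof}
The expression under the supremum tends to $0$ as $r\to\infty$. Thus $U\ge0$, and the supremum is attained where $U>0$. Since each $r^je^{-\lambda r}$ is bounded, $U$ is a Lipschitz function of the coefficients of $Z^c$, and so $U\in W^{1,1}_{\rm loc}(\Omega)$.

At almost every $x$ with $U(x)>0$, the function $U$ and these coefficients are approximately differentiable. Let $r$ be a maximizer at such an $x$. The nonnegative function $U-e^{-\lambda(r-\bar r)}(Z^c(\cdot,r)-A)$ vanishes at $x$, and hence so does its approximate gradient. By \eqref{kato},
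\[
|\nabla U(x)|\le e^{-\lambda(r-\bar r)}\big(\partial_rZ^c(x,r)+w(r)f(x)\chi_{\{v>c\}}(x)\big).
\]
Maximality gives $\partial_rZ^c(x,r)\le\lambda(Z^c(x,r)-A)$, also when $r=0$. Finally, $e^{-\lambda(r-\bar r)}w(r)\le w(\bar r)$ by \eqref{elem}.
\end{proof}

The next result is the core of the paper. Besides estimating $u^*(t)$, it specifies which levels of $v$ are used in the estimate.

\begin{prop}\label{P:core}
Let $t\in(0,a)$, $0<z<u^*(t)$ and $\kappa>1$. Let $c=\sum_j\gamma_j\chi_{(0,p_j]}$ be a finite sum, with $\gamma_j\ge0$ and $p_j\in(0,a]$. Then there exist $D\subset\Omega$ and an admissible map $\sigma:D\to(t,a]$ such that
\begin{equation}\label{levels}
c(\sigma)<v\le\frac{\kappa z}{w_t(\sigma)}\qquad\text{in }D,
\end{equation}
and
\begin{equation}\label{core}
z\le\Pi(t)+\sum_j\gamma_jw_t(p_j)+\kappa\int_DK_t(\sigma)f\,d\nu .
\end{equation}
\end{prop}

\begin{proof}
Choose $a=s_0>s_1>\dots>s_N>t$ such that $u^*(s_N)>z$, every $p_j\ge s_N$ is one of the $s_i$, and $w_t(s_i)\le\kappa w_t(s_{i+1})$ for $i<N$. Put
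\[
r_i=\tau(t,s_i),\qquad\lambda_i=k/r_i,\qquad c_i=c(s_i),\qquad c_{-1}=0 .
\]
Then $\lambda_i<\lambda_{i+1}$, $c_{i-1}\le c_i$, and $c=c_i$ on $(s_{i+1},s_i]$.

We construct, until a stopping condition is met, decreasing sets $E_i$ and numbers $A_i,B_i\ge0$ such that
\begin{equation}\label{ind}
\nu(E_i)\le s_i,\qquad Z^{c_{i-1}}(x,r)\le A_i+B_ie^{\lambda_i(r-r_i)}\quad\text{for }x\notin E_i,\ r\ge0 .
\end{equation}
Let $E_0$ be the union in \eqref{data}. By \eqref{elem},
\[
r^j\le r_0^j\Big(1-\frac jk+\frac jk\,e^{\lambda_0(r-r_0)}\Big)\qquad\text{for }0\le j\le k .
\]
Hence \eqref{ind} holds for $i=0$, with $A_0+B_0=\Pi(t)$.

Suppose that \eqref{ind} holds for some $i<N$, and set $y_0=B_i+(c_i-c_{i-1})w(r_i)$. If $A_i+y_0\ge z$, put $D_i=\emptyset$ and stop. Otherwise, let $U$ be the function of Lemma \ref{L:env} with $A=A_i$, $c=c_i$ and $\bar r=r_i$. Since $Z^{c_i}\le Z^{c_{i-1}}+(c_i-c_{i-1})w$, it follows from \eqref{ind} and \eqref{elem} that $\{U>y_0\}\subset E_i$. Define
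\[
e_i=e^{\lambda_i(r_i-r_{i+1})},\qquad
y_1=\min\big\{\max\{y_0,U^*(s_{i+1})\},\ e_i(z-A_i)\big\}.
\]
Then $y_1\ge y_0$, and $s_{i+1}<\nu(\{U>y\})\le s_i$ for $y_0<y<y_1$. Lemmas \ref{L:first} and \ref{L:env} provide a set $D_i\subset\{y_0<U<y_1\}\cap\{v>c_i\}$ and an admissible map $\sigma:D_i\to(s_{i+1},s_i]$ such that
\begin{equation}\label{step}
\frac{y_1}{e_i}\le y_0+w(r_i)\int_{D_i}\frac f{I(\sigma)}\,d\nu\le y_0+\kappa\int_{D_i}K_t(\sigma)f\,d\nu .
\end{equation}
For $x\in D_i$, the choice $r=r_{i+1}$ in the definition of $U$ gives
\[
v(x)w(r_{i+1})\le Z^{c_i}(x,r_{i+1})\le A_i+\frac{y_1}{e_i}\le z .
\]
Therefore \eqref{levels} holds in $D_i$.

If $A_i+y_1/e_i=z$, stop. If not, then $y_1\ge U^*(s_{i+1})$. The set $E_{i+1}=\{U>y_1\}$ is thus contained in $E_i\setminus D_i$ and has measure at most $s_{i+1}$. Outside it,
\[
Z^{c_i}(x,r)\le A_i+\frac{y_1}{e_i}\,e^{\lambda_i(r-r_{i+1})}\qquad\text{for }r\ge0 .
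\]
The second inequality in \eqref{elem}, with $\theta=\lambda_i/\lambda_{i+1}$, yields \eqref{ind} for $i+1$, with
\begin{equation}\label{sum}
A_{i+1}+B_{i+1}=A_i+\frac{y_1}{e_i}<z .
\end{equation}

The construction stops at some $i<N$. Indeed, otherwise \eqref{ind} with $i=N$ and $r=0$ would give $|u|<z$ outside $E_N$, contrary to $u^*(s_N)>z$. The sets $D_0,\dots,D_i$ are disjoint, and so are the ranges of $\sigma$ on them. Hence $\sigma$ is admissible on their union $D$. By \eqref{step}, \eqref{sum} and either stopping condition,
\[
z\le\Pi(t)+\sum_{l\le i}(c_l-c_{l-1})w(r_l)+\kappa\int_DK_t(\sigma)f\,d\nu .
\]
Since $c_l-c_{l-1}$ is the sum of those $\gamma_j$ for which $p_j=s_l$, inequality \eqref{core} follows.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[{\bf Proof of Theorem \ref{T:exact}}]
If $m\ge2$, apply Proposition \ref{P:core} with $c=0$, use \eqref{adm}, and let $\kappa\downarrow1$ and $z\uparrow u^*(t)$. If $m=1$, apply Lemma \ref{L:first} with $U=|u|$, $\lambda=0$, $s'=t$, $s''=a$, $y_0=b_0$ and $y_1=\max\{b_0,u^*(t)\}$. This proves \eqref{E:exact}. H\"older's inequality gives \eqref{E:exact0} for $t>0$, and the case $t=0$ follows because $K_t\le K_0$.
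\end{proof}

We now add up the estimates belonging to different values of $t$.

\begin{prop}\label{P:dual}
Under the assumptions of Theorem \ref{T:rearr}, let $\phi\ge0$ be a bounded measurable function on $(0,a)$ vanishing near $0$, and let $\psi(s)=\int_0^aK_t(s)\phi(t)\,dt$. Then
\[
\int_0^au^*\phi\,dt\le2\int_0^a\Pi\,\phi\,dt+74\int_0^a\psi^*\,|\nabla^mu|^*\,ds .
\]
\end{prop}

\begin{proof}
If $m=1$, the maps used in the preceding proof are restrictions of a single admissible map $\sigma=\mu(|u|)$. The claim then follows, with both constants equal to $1$, from Fubini's theorem and \eqref{adm}. Let $m\ge2$. We use the notation of Section \ref{S:level}, and may assume that $\phi$ does not vanish a.e.

\smallskip
\emph{Step 1: a partition of the interval.} Let $t_*>0$ be the largest number such that $\phi=0$ a.e.\ in $(0,t_*)$. The function $M(s)=\int_0^aw_t(s)\phi(t)\,dt$ is continuous and non-decreasing, vanishes at $t_*$, and is positive on $(t_*,a]$. For $s\in(t_*,a]$ set
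\[
\rho(t,s)=\frac{w_t(s)}{M(s)},\qquad d\pi_s(t)=\rho(t,s)\phi(t)\,dt .
\]
Then $\pi_s$ is a probability measure on $(t_*,s)$, and $K_t(s)=\rho(t,s)\psi(s)$. For $t\le t'<s$, the ratio $\tau(t',s)/\tau(t,s)=1-\tau(t,t')/\tau(t,s)$ is non-decreasing in $s$. Hence
\begin{equation}\label{tp}
\rho(t',s)\rho(t,s')\le\rho(t,s)\rho(t',s')\qquad\text{if }t\le t'\text{ and }s\le s' .
\end{equation}

Let $p_0=a$. Given $p_j$, choose by continuity first $t_j\in(t_*,p_j)$, and then $p_{j+1}\in(t_j,p_j)$, such that
\[
\pi_{p_j}((0,t_j])=\tfrac19,\qquad\pi_{p_{j+1}}((t_j,a))=\tfrac19 .
\]
Then $t_{j+1}<t_j$. Put $M_j=M(p_j)$, and $t_j=a$ for $j<0$. Since
\[
\tfrac89M_{j+1}=\int_0^{t_j}w_t(p_{j+1})\phi\,dt\le\int_0^{t_j}w_t(p_j)\phi\,dt=\tfrac19M_j,
\]
we have
\begin{equation}\label{geo}
M_{j+1}\le\tfrac18M_j .
\end{equation}
In particular, $p_j\downarrow t_*$ and $t_j\downarrow t_*$.

Define $\rho_j(t)=9\rho(t,p_j)$ for $t>t_j$, and $\rho_j(t)=9\rho(t,p_{j+1})$ for $t\le t_j$. Then
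\begin{equation}\label{env}
\rho(\cdot,s)\le\rho_j\qquad\text{if }p_{j+1}<s\le p_j .
\end{equation}
Indeed, on $(t_j,a)$ this follows from \eqref{tp} for the pair $s\le p_j$, integrated against $\phi(t)\,dt$ over $(0,t_j]$. On $(0,t_j]$ it follows from \eqref{tp} for the pair $p_{j+1}\le s$, integrated against $\phi(t')\,dt'$ over $(t_j,a)$.

The measure $\pi_{p_{i+1}}$ gives masses $\frac19,\frac79,\frac19$ to the intervals $(0,t_{i+1}]$, $(t_{i+1},t_i]$, $(t_i,a)$. Integrating \eqref{tp} over two adjacent ones, we obtain
\begin{align*}
\pi_s((t_i,a))&\le\tfrac18\,\pi_s((t_{i+1},a))&&\text{if }s\le p_{i+1},\\
\pi_s((0,t_{i+1}])&\le\tfrac18\,\pi_s((0,t_i])&&\text{if }s\ge p_{i+1}.
\end{align*}
Repeated use of the former with $s=p_j$, and of the latter with $s=p_{j+1}$, yields
\begin{equation}\label{tail}
\int_{(0,a)\setminus(t_{j+l},t_{j-l}]}\rho_j\phi\,dt\le18\cdot8^{-l}\qquad\text{for }j,l\ge0 .
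\end{equation}

\smallskip
\emph{Step 2: each level of $v$ is used boundedly often.} Fix $\kappa>1$, and let $z(t)=u^*(t)/\kappa$ and $S=\int_0^az\phi\,dt<\infty$. For $j\ge0$ set
\[
\mu_j=\sum_{i=0}^j2^{i-j}\int_{t_i}^{t_{i-1}}z\phi\,dt,\qquad
\gamma_j=\frac{\mu_j}{4M_j},\qquad c=\sum_{j\ge0}\gamma_j\chi_{(0,p_j]} .
\]
Note that
\begin{equation}\label{cost}
\sum_{j\ge0}\gamma_jM_j=\frac S2 .
\end{equation}
For $\eta\ge0$ define
\[
\Theta(t,\eta)=\sum_{j:\ c(p_j)<\eta}\min\Big\{\rho_j(t),\ \frac{\kappa z(t)}{\eta M_{j+1}}\Big\}.
\]
We claim that
\begin{equation}\label{col}
\int_0^a\Theta(t,\eta)\phi(t)\,dt\le16\kappa+21 .
\end{equation}
The indices in the sum form an initial segment of $\{0,1,\dots\}$. It suffices to take any $J$ in this segment and to estimate the terms with $j=J-l$, $0\le l\le J$. Outside $(t_{j+l},t_{j-l}]$ we use the first entry of the minimum. By \eqref{tail}, these parts contribute at most $18\sum_{l\ge0}8^{-l}<21$ in total.

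The interval $(t_{j+l},t_{j-l}]=(t_J,t_{J-2l}]$ is empty if $l=0$. If $l\ge1$, then, since $\gamma_J<\eta$,
\[
\int_{t_J}^{t_{J-2l}}z\phi\,dt\le2^{2l-1}\mu_J\le2^{2l+1}\eta M_J\le2^{2l+1}8^{1-l}\eta M_{j+1},
\]
where the last inequality comes from \eqref{geo}. Thus the second entry of the minimum contributes at most $16\kappa\,2^{-l}$ on this interval. Summing over $l\ge1$ proves \eqref{col}.

\smallskip
\emph{Step 3: summation.} Split the quadrant $(0,\infty)^2$ into
\[
\Gamma=\big\{(\xi,\zeta):|\{\psi>\xi\}|\le\nu(\{f>\zeta\})\big\}
\]
and its complement $\Gamma^c$. Let $F(x)$ be the area of $\Gamma\cap\{\xi<x\}$, and $G(y)$ that of $\Gamma^c\cap\{\zeta<y\}$; infinite values are allowed. Then $xy\le F(x)+G(y)$ for $x,y\ge0$, and, by Fubini's theorem,
\begin{equation}\label{young}
\begin{split}
\int_0^aF(\psi)\,ds+\int_\Omega G(f)\,d\nu
&=\iint\min\big\{|\{\psi>\xi\}|,\nu(\{f>\zeta\})\big\}\,d\xi\,d\zeta\\
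&=\int_0^a\psi^*f^*\,ds .
\end{split}
\end{equation}

Let $t\in(t_*,a)$ and $z(t)>0$. Apply Proposition \ref{P:core} with $z=z(t)$, keeping in $c$ the finitely many terms with $p_j>t$. At a point of $D$ where $p_{j+1}<\sigma\le p_j$, inequalities \eqref{levels} give $c(p_j)<v$ and $\rho(t,\sigma)\le\kappa z(t)/(vM_{j+1})$. Together with \eqref{env}, this shows that $\rho(t,\sigma)\le\Theta(t,v)$ in $D$. Consequently,
\[
K_t(\sigma)f=\rho(t,\sigma)\psi(\sigma)f\le\rho(t,\sigma)F(\psi(\sigma))+\Theta(t,v)G(f)\qquad\text{in }D .
\]
By \eqref{core} and \eqref{adm},
\[
z(t)\le\Pi(t)+\sum_j\gamma_jw_t(p_j)+\kappa\int_{t_*}^a\rho(t,s)F(\psi(s))\,ds+\kappa\int_\Omega\Theta(t,v)G(f)\,d\nu .
\]
This is trivially true if $z(t)=0$. It no longer involves $D$ or $\sigma$, and all its terms are measurable in $t$. Integrate it against $\phi(t)\,dt$. Since each $\pi_s$ has mass $1$, we deduce from \eqref{cost}, \eqref{col} and \eqref{young} that
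\[
S\le\int_0^a\Pi\,\phi\,dt+\frac S2+\kappa(16\kappa+21)\int_0^a\psi^*f^*\,ds .
\]
Absorb $S/2$ and let $\kappa\downarrow1$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{T:rearr}}]
Let $f=|\nabla^mu|$. The set $\mathcal K=\{h\in L^1(0,a):0\le h\prec f\}$ is convex, closed and uniformly integrable, hence weakly compact. The kernel $K_t$ is non-increasing in $t$. Let $\bar t$ be the supremum of those $t\in(0,a)$ for which $\int_0^aK_t^*f^*=\infty$, with $\bar t=0$ if there are none. If $t>\bar t$, then by \eqref{res}
\[
\sup_{h\in\mathcal K}\int_0^a(K_t-L)_+h\,ds=\int_0^a(K_t^*-L)_+f^*\,ds\to0\qquad\text{as }L\to\infty .
\]
Thus $h\mapsto H^m_Ih(t)$ is weakly continuous on $\mathcal K$.

Let $t_1,\dots,t_N\in(\bar t,a)$ and $\alpha_1,\dots,\alpha_N\ge0$. Apply Proposition \ref{P:dual} to $\phi=\varepsilon^{-1}\sum_i\alpha_i\chi_{(t_i,t_i+\varepsilon)}$, for which $\psi\le\sum_i\alpha_iK_{t_i}$. On letting $\varepsilon\downarrow0$ and using \eqref{res}, we get
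\[
\sum_i\alpha_i\big(u^*(t_i)-2\Pi(t_i)\big)\le74\max_{h\in\mathcal K}\sum_i\alpha_iH^m_Ih(t_i).
\]
By the separation theorem in $\R^N$, some $h\in\mathcal K$ satisfies $u^*\le2\Pi+74H^m_Ih$ at all the points $t_i$. By compactness, a single $h'\in\mathcal K$ does so on the whole of $(\bar t,a)$. If $0<\bar t<a$, the inequality extends to $t=\bar t$, because $u^*$ is right-continuous and the right-hand side is non-increasing.

If $\bar t=0$, we are done. Otherwise choose $t_j\uparrow\bar t$ and, by \eqref{res}, functions $h_j\in\mathcal K$ with $H^m_Ih_j(t_j)\ge4^j$. Then $h''=\sum_{j\ge1}2^{-j}h_j$ lies in $\mathcal K$, and $H^m_Ih''=\infty$ on $(0,\bar t)$. The function $h=(74h'+h'')/75$ fulfils \eqref{E:rearr}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{T:red}}]
By \eqref{1d}, the function $H^m_I1=\tau(\cdot,a)^m/m!$ belongs to $Y$. Hence \eqref{fin} holds, and $\tau(\cdot,a)^j\in Y$ for $j<m$. Apply Theorem \ref{T:rearr} with $b_j=|\nabla^ju|^*(a/m)$, and observe that $u^*(t)\le b_0$ for $t\ge a$. Since $\|H^m_Ih\|_Y\le C_1\|h\|_X\le C_1\|\nabla^mu\|_X$, inequality \eqref{E:red} follows. It implies the embedding, as $b_j\le\frac ma\|\nabla^ju\|_{L^1}$. The choice $b_j=0$ gives \eqref{E:red0}.
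\end{proof}

\section{Proofs of the sharpness results}

\begin{proof}[{\bf Proof of Proposition \ref{P:model}}]
Extend $I$ to $(a,1)$ by the value $I(a)$. Let $\Omega\subset\R$ be the range of the decreasing function $(0,1)\ni s\mapsto\int_s^a dr/I(r)$. Denote its inverse by $s(x)$, and set $\omega(x)=I(s(x))$. Then $\nu(\Omega\cap(x,\infty))=s(x)$. A set $E$ with $0<\nu(E)\le\frac12$ has an essential boundary point $x$ with $s(x)\ge\nu(E)$. Indeed, if there is none with $s(x)>\nu(E)$, then $E$ agrees a.e.\ with $\{s<\nu(E)\}$ or with its complement. Hence \eqref{iso} holds.

For bounded $h\ge0$ on $(0,a)$, the function $u(x)=H^m_Ih(s(x))$ vanishes for $x\le0$, and $u^{(m)}(x)=h(s(x))$. Thus $\nu(\{u\ne0\})\le a$, $u^*=H_I^mh$ and $|u^{(m)}|^*=h^*$. By monotone convergence, bounded functions $h$ suffice to compute $\|H^m_I\|_{X\to Y}$ and $\|K_t\|_{X'}$, and the claims follow. In Gauss space, half-spaces are isoperimetric \cite{Bo}, and the same functions of $x_1$ serve, with $s(x_1)$ the Gaussian measure of $(x_1,\infty)$.
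\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{T:counter}}]
\emph{The domain.} Let $\ell=10^{-3}$ and $L=1/\ell$, and let $\delta\in(0,\ell)$ be chosen later. The slit rectangle
\[
\Omega=\big((-4,\ell+L)\times(-\delta,\delta)\big)\setminus\big((-4,0]\times\{0\}\big)
\]
has an upper and a lower arm in $\{x_1<0\}$, and a right arm in $\{x_1>0\}$. A \emph{section} is the intersection of an arm with a vertical line. We take $\omega$ constant on each section, and call its integral over the section the \emph{width}. The widths are prescribed, in terms of $x_1$, as follows:
\[
\begin{array}{ll}
\text{upper arm:}&3\text{ on }(-4,-\ell),\quad1\text{ on }(-\ell,0);\\
\text{lower arm:}&3\text{ on }(-4,-1-\ell),\quad2\text{ on }(-1-\ell,-\ell),\quad1\text{ on }(-\ell,0);\\
\text{right arm:}&2\text{ on }(0,\ell),\quad\ell^3\text{ on }(\ell,\ell+L).
\end{array}
\]
On the remaining vertical segments, $\omega$ is the larger of its one-sided limits. The tail $T=\Omega\cap\{x_1>\ell\}$ has measure $s_0=\ell^2$. The junction $\Omega\cap\{|x_1|<\ell\}$, where $\omega=1/\delta$, has measure $4\ell$. The part $B$ of the lower arm of width $2$ has measure $2$. We call the two parts of width $3$ the ends. Set $s_1=s_0+4\ell$, $a=s_1+2$, and
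\[
I_0=\ell^3\chi_{(0,s_0]}+2\chi_{(s_0,s_1]}+3\chi_{(s_1,a]},\qquad
I_\delta(s)=\min\Big\{I_0\big((1-\sqrt\delta)s\big),\ \frac s{2\sqrt\delta}\Big\}.
\]
The functions $I_\delta$ satisfy \eqref{old} uniformly in $\delta$, and tend to $I_0$ as $\delta\to0$.

\smallskip
\emph{The isoperimetric inequality.} We verify \eqref{iso} for $I=I_\delta$. Let $0<s=\nu(E)\le a$. We may assume that $P_\nu(E)<\min\{3,s/(2\sqrt\delta)\}$, so that $E$ has finite perimeter. Call a section full or empty if $\chi_E$ equals $1$ or $0$ a.e.\ on it, and mixed otherwise. Null families of sections will be disregarded.

Slicing in the vertical direction (see \cite[Section 3.11]{AFP}) shows that the mixed sections fill a set of measure at most $2\delta P_\nu(E)\le\sqrt\delta\,s$. Hence the full sections fill a set of measure at least $(1-\sqrt\delta)s$. Also, both ends contain empty sections, since each has measure greater than $2a$.

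Next, slice along horizontal lines, continued by half-circles about the origin when passing between the upper and the lower arm. A strip of thickness $\delta$ made of such curves, which joins a full section to an empty one, carries perimeter at least $\delta\min\omega$, the minimum being taken over the strip. It follows that the ends contain no full sections. From any other full section we can run two non-overlapping strips, one to each end. Together they carry perimeter at least $2+1$ if the section lies in $B$, at least $1+1$ if it lies in the junction, and at least $\ell^3$ if it lies in $T$. Therefore $P_\nu(E)\ge I_0((1-\sqrt\delta)s)$, as required.

\smallskip
\emph{The target norm.} Let $\phi=3/\ell$ on $(0,s_0)$ and $\phi=1$ on $(s_0,a)$, and put $\|g\|_Y=\int_0^a\phi g^*$. For $\delta\ge0$ and $h\ge0$,
\[
\|H^2_{I_\delta}h\|_Y=\int_0^a\psi_\delta h\,ds,\qquad\text{where}\quad
\psi_\delta(s)=\frac1{I_\delta(s)}\int_0^s\frac1{I_\delta(r)}\int_0^r\phi\,dt\,dr .
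\]
The functions $\psi_\delta$ converge boundedly to $\psi_0$. For $\delta=0$, the intervals $(0,s_0)$, $(s_0,s_1)$ and $(s_1,a)$ contribute $\frac32$, $10\ell^2$ and $\frac13(2+14\ell)$, respectively, to the integral in $r$. Hence
\[
\psi_0\le\vartheta:=\tfrac34+5\ell^2\qquad\text{on }(s_0,a).
\]

\smallskip
\emph{The function.} Let $V=4/\ell$ and $N=2V/\ell$. Define $f$, as a function of $x_1$ on each arm, by
\[
\begin{array}{ll}
\text{upper arm:}&f=N\chi_{(-\ell,-\ell/2)};\\
\text{lower arm:}&f=\frac1\ell\chi_{(-1-\ell,-1)}+\frac{V-1}\ell\chi_{(-\ell,0)};\\
\text{right arm:}&f=N\text{ if }x_1>\ell\text{ and }\psi_0(s(x_1))>\vartheta,\quad f=0\text{ otherwise}.
\end{array}
\]
Here $s(x_1)=\ell^3(\ell+L-x_1)$ is the measure of the part of $T$ beyond $x_1$. On the upper and the lower arm, let $u=u(x_1)$ vanish on the end and solve $u''=f$. In both cases $u(0)=3$ and $u'(0)=V$. Continue $u$ to the right arm as the solution of $u''=f$ with these data. Then $u\in W^{2,\infty}(\Omega)$, $\nu(\{u\ne0\})\le a$, $|\nabla^2u|=f\le N$, and $\int_{\Omega\setminus T}f\,d\nu=2V+1$. The distributions of $u$ and $f$ do not depend on $\delta$.

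We have $u\ge(x_1+1)_+$ in $B$, and
\[
u\ge V(x_1-\ell)+H^2_{I_0}\big(N\chi_{\{\psi_0>\vartheta\}}\big)(s(x_1))\qquad\text{in }T .
\]
By the Hardy--Littlewood inequality,
\[
\|u\|_Y\ge\frac3\ell\int_Tu\,d\nu+\int_Bu\,d\nu
\ge\frac32V+N\int_0^a(\psi_0-\vartheta)_+\,ds+\vartheta\int_Tf\,d\nu+(1-\ell)^2 .
\]
Moreover,
\[
\tfrac32V+(1-\ell)^2-\vartheta(2V+1)=(1-\ell)^2-\tfrac34-40\ell-5\ell^2>0 .
\]
Thus, if $\delta$ is small enough,
\begin{equation}\label{strict}
\|u\|_Y>\vartheta\|f\|_{L^1}+N\int_0^a(\psi_\delta-\vartheta)_+\,ds .
\end{equation}
Finally, let $\|g\|_X=\max\{\|g\|_{L^1}/\|f\|_{L^1},\ \|g\|_{L^\infty}/N\}$. Then $\|\nabla^2u\|_X=1$, and the right-hand side of \eqref{strict} bounds $\int_0^a\psi_\delta h$ whenever $h\ge0$ and $\|h\|_X\le1$. It therefore bounds $\|H^2_{I_\delta}\|_{X\to Y}$.
\end{proof}

\section{Proof of the Euclidean embeddings}

\begin{proof}[{\bf Proof of Theorem \ref{T:rooms}}]
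Let $r_j$ be the side of $W_j$, so that $r_j^{n-1}=s_j^\beta$ and $4^jr_j\to0$. Given $E\subset\Omega_\beta$ with $s=|E|\le\frac12$, set $e_j=\min\{|Q_j\cap E|,|Q_j\setminus E|\}$ and $e=\sum_{j\ge0}e_j$. Let $\mathcal J$ be the set of those $j\ge1$ for which $E$ fills more than half of $Q_j$. Then $|s-\sum_{j\in\mathcal J}s_j|\le e$. By the relative isoperimetric inequality in cubes,
\[
P(E)\ge c\sum_je_j^{1/n'}\ge c\,e^{1/n'}\ge c\dist(s,\Sigma)^{1/n'} .
\]
If $e\ge s/2$, this also gives $P(E)\ge cs^\beta$. Otherwise $s_j\ge s/4$ for $j=\min\mathcal J$. Consider the cube of side $r_j$ whose middle section is $W_j$. If $E$ fills between $\frac14$ and $\frac34$ of it, the relative isoperimetric inequality gives $P(E)\ge cr_j^{n-1}$. If not, then $e_0$ or $e_j$ is at least $r_j^n/4$, and the same bound follows. Since $r_j^{n-1}\ge cs^\beta$, we have proved \eqref{iso}.

The set $\Sigma$ is null, and $(0,s_j)\setminus\Sigma$ is the union, over $i\ge j$, of at most $2^{i-j}$ intervals of length at most $s_i$ with endpoints in $\Sigma$. Hence
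\[
\tau(0,s_j)\le C\sum_{i\ge j}2^{i-j}s_i^{1/n}\le Cs_j^{1/n},
\]
and so $\tau(0,s)\le Cs^{1/n}$ for all $s\le\frac12$. The $L^q$ norm of $t\mapsto K_t(s)$ is therefore at most $Cs^{\frac1q+\frac{m-1}n-\beta}$. By Minkowski's integral inequality, (iii) implies (i). By Theorem \ref{T:red}, (i) implies (ii).

To deduce (iii) from (ii), let $x^j$ be the center of $W_j$. Fix a smooth function $\zeta$ on $\R^n$ which vanishes for $|x|\le n$ and equals $1$ for $|x|\ge2n$. Let $u_j(x)=x_n^{m-1}\zeta((x-x^j)/r_j)$ in $Q_j$, and $u_j=0$ elsewhere. Then $u_j$ is smooth in $\Omega_\beta$, and $\nabla^mu_j$ is bounded by $C/r_j$ and supported in a ball of radius $2nr_j$. Thus $\|\nabla^mu_j\|_{L^1}\le Cs_j^\beta$. On the other hand, $u_j\ge cs_j^{(m-1)/n}$ on the upper half of $Q_j$ for large $j$. Letting $j\to\infty$ in (ii) yields (iii).
\end{proof}

\end{document}
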